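\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Normal matrices with a given higher rank numerical range:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gau, Li, Poon and Sze determined the least order of a normal matrix whose
rank-$k$ numerical range is a given convex polygon. For a polygon with $p$
sides this order is at most $\max\{p+k-1,2k+2\}$. They also showed that
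$\max\{m,4\}$ half planes suffice to describe the rank-$k$ numerical range of
a normal matrix with $m$ distinct eigenvalues. We give short proofs of these
results in full. To each eigenvalue we attach the arc of directions in which
it lies on or beyond a support line of the polygon. The polygon is contained
in the rank-$k$ numerical range exactly when these arcs cover the circle $k$
times, and both the construction and its optimality can be read from their
endpoints. The remaining counting problem is solved by adding or removing two
points at a time.
\end{abstract}

\noindent{\bf AMS subject classifications.} 15A60, 52A10, 81P68.

\section{Introduction}

Write $M_n$ for the set of complex matrices of order $n$. For $1\le k\le n$,
the \emph{rank-$k$ numerical range} $\Lambda_k(A)$ of $A\in M_n$ consists of
all $\lambda\in\IC$ such that $PAP=\lambda P$ for an orthogonal projection $P$
of rank $k$. The case $k=1$ is the classical numerical range. The general case
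comes from quantum error correction \cite{CKZ}: the range of $P$ is a code for
the error operators $E_1,\dots,E_r$ when every $PE_i^*E_jP$ is a multiple of
$P$ \cite{KL}, and this requires every $\Lambda_k(E_i^*E_j)$ to be non-empty.

Li and Sze \cite[Theorem 2.2]{LS} expressed $\Lambda_k(A)$ as an intersection
of half planes. We need their theorem only for a normal matrix $A$, with
eigenvalues $a_1,\dots,a_n$. Let $\Omega$ be the unit circle, put
$\ip{z}{u}=\re(\bar uz)$, and let $\ell(u)$ be the $k$th largest of the
numbers $\ip{a_1}{u},\dots,\ip{a_n}{u}$. Then
\begin{equation}\label{LS}
\Lambda_k(A)=\{z\in\IC:\ \ip{z}{u}\le \ell(u)\ \text{ for all }u\in\Omega\}.
\end{equation}

Starting from this formula, Gau, Li, Poon and Sze \cite{GLPS} bounded the
number of half planes that are needed, and then solved the inverse problem.
Their main theorem gives the least order of a normal matrix $A$ for which
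$\Lambda_k(A)$ is a prescribed polygon. It has a geometric part, which reduces
the question to one about finite subsets of $\Omega$, and a combinatorial part,
which answers that question. We know of no proof other than the original one.

In this paper we prove all of these results from \eqref{LS} and elementary
plane convexity. Section 2 treats the half planes
\cite[Theorem 2.5]{GLPS}, Section 3 the geometric part
\cite[Theorem 3.5]{GLPS}, and Section 4 the combinatorial part and the main
theorem \cite[Theorems 4.1 and 4.4]{GLPS}. (The numbering is that of the arXiv
version.)

The chief simplification is in Section 3. The necessity proof in \cite{GLPS}
first discards some eigenvalues and attaches to each of the others a union of
arcs, defined by counting eigenvalues. It then compares these sets with a
minimal family of half planes, and finally rebuilds the half planes. We attach
to an eigenvalue a set that depends only on that eigenvalue and on the polygon.
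This set is a single arc, no preparation of the matrix is needed, and one lemma
about it yields both necessity and sufficiency. In Section 4, a single
inequality, \eqref{grow}, replaces the separate constructions used in
\cite{GLPS} for the various upper bounds, and the delicate step of removing a
point is done by one count.

Several ingredients are taken from \cite{GLPS}: the notion of a $k$-regular
set, the matrix built from support lines, the idea of selecting a last
direction for each eigenvalue, and the count of sides in Section 2. Lemmas
\ref{add} and \ref{remove} are forms of the two implications in
\cite[Lemma 4.7]{GLPS}, and the first uses the same nearly antipodal point.
The right side of \eqref{LS} is known in statistics as a Tukey depth region.
The cones of directions in Section 2 are a standard tool for such regions
\cite{Liu,PS}, and they are dual to the difference polygons used in
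\cite{GLPS}. The covering condition in Section 3 is akin to the multiple
illumination of convex bodies \cite{Sri}.

\section{Half planes determined by the eigenvalues}

If the eigenvalues of a normal matrix are collinear, then \eqref{LS} is an
interval, possibly empty, on their line. The next theorem covers the other
case. Eigenvalues are counted with multiplicity unless they are called
distinct.

\begin{theorem}\label{half}
Let $1\le k<n$, and let $A\in M_n$ be normal with $m$ distinct eigenvalues,
not all on one line. Let $\cS$ be the family of closed half planes that contain
at least $n-k+1$ eigenvalues and have two distinct eigenvalues on their
boundary. Let $\cS_0$ consist of those members of $\cS$ with at most $n-k-1$
eigenvalues in their interior. Then
\[
\Lambda_k(A)=\bigcap_{H\in\cS}H=\bigcap_{H\in\cS_0}H,
\]
and at most $\max\{m,4\}$ members of $\cS_0$ are needed in the last
intersection.
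\end{theorem}

We use the following planar case of a theorem of Steinitz here and again in
Section 4.

\begin{lemma}\label{four}
Suppose a finite set $\Pi\subseteq\Omega$ meets every open semicircle, and let
$\gamma\in\Pi$. Then some subset of $\Pi$ with at most four points contains
$\Pi\cap\{\gamma,-\gamma\}$ and meets every open semicircle.
\end{lemma}

\begin{proof}
Take $\Pi\cap\{\gamma,-\gamma\}$ and, in each of the two open semicircles with
endpoints $\pm\gamma$, the point of $\Pi$ nearest to $-\gamma$. The two gaps of
this set next to $\gamma$ are shorter than $\pi$. So are the others, since they
are gaps of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
If $\{z:\ip{z}{u}\le d\}$ contains $n-k+1$ eigenvalues, then $\ell(u)\le d$.
Hence every member of $\cS$ contains $\Lambda_k(A)$.

Conversely, let $z$ lie in every member of $\cS_0$, and fix $u\in\Omega$. Let
$J$ be a set of $k$ indices $j$ for which $\ip{a_j}{u}$ is largest. The cone
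\[
C=\{v\in\IC:\ \ip{a_i}{v}\le\ip{a_j}{v}\ \text{ for all } i\notin J,\ j\in J\}
\]
contains $u$. It contains no line, because $\pm v\in C$ forces all
$\ip{a_j}{v}$ to be equal. Thus $u$ is a nonnegative combination of the unit
vectors on the bounding rays of $C$. For each such vector $v$ there are
$i\notin J$ and $j\in J$ with $a_i\ne a_j$ and $\ip{a_i}{v}=\ip{a_j}{v}=:d$.
The half plane $\{w:\ip{w}{v}\le d\}$ contains $a_j$ and the $n-k$ eigenvalues
indexed outside $J$, while its interior misses $a_i$ and the $k$ eigenvalues
indexed by $J$. It therefore belongs to $\cS_0$, and
$\ip{z}{v}\le d\le\ip{a_r}{v}$ for all $r\in J$. By linearity,
$\ip{z}{u}\le\min_{r\in J}\ip{a_r}{u}=\ell(u)$. So $z\in\Lambda_k(A)$.

It remains to count. If $\Lambda_k(A)$ has interior points, it is a polygon,
and the half planes of its sides belong to $\cS_0$. The line of each side
carries two distinct eigenvalues, and no point lies on more than two of these
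lines. So there are at most $m$ sides. If $\Lambda_k(A)$ is empty, three half
planes suffice by Helly's theorem. If it is a proper segment, both half planes
bounded by its line must belong to $\cS_0$ (look at the midpoint), and one more
is needed at each end. If it is a point, the outer normals of the members of
$\cS_0$ whose boundaries pass through it meet every open semicircle, and Lemma
\ref{four} selects at most four that suffice.
\end{proof}

\section{Normal matrices with a given polygon as range}

We turn to the inverse problem.

\begin{problem}\label{inverse}
Given $k\ge1$ and a convex polygon $\cP$, find a normal matrix $A$ of least
order with $\Lambda_k(A)=\cP$.
\end{problem}

For a point the least order is $k$. For a proper segment $[a,b]$ it is $2k$:
the matrix $aI_k\oplus bI_k$ works, while $n<2k$ gives $\ell(u)+\ell(-u)\le0$
for all $u$, so that \eqref{LS} has at most one point. From now on $\cP$ is a
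closed convex polygon with non-empty interior.

\begin{definition}
A finite subset of $\Omega$ is \emph{$k$-regular} if it has at least $k$ points
in every open semicircle. The same term applies to a list with repetitions,
whose entries are counted with multiplicity.
\end{definition}

Arrange all the arguments of a list of $n\ge1$ points in a nondecreasing
sequence $(\theta_j)_{j\in\mathbb Z}$ with $\theta_{j+n}=\theta_j+2\pi$. The
list is $k$-regular if and only if
\begin{equation}\label{reg}
\theta_{j+k}<\theta_j+\pi\qquad\text{for all } j.
\end{equation}
For necessity, consider the semicircle $(\theta_j,\theta_j+\pi)$. For
sufficiency, given a semicircle $(\xi,\xi+\pi)$, apply \eqref{reg} to the last
$j$ with $\theta_j\le\xi$.

\begin{theorem}\label{equiv}
Let $\Pi$ be the set of outer unit normals of the sides of $\cP$, and let
$1\le k\le n$. The following are equivalent.
\begin{itemize}
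\item[\rm(I)] $\Lambda_k(A)=\cP$ for some normal $A\in M_n$.
\item[\rm(II)] $\Pi$ is contained in a $k$-regular set with $n$ points.
\end{itemize}
\end{theorem}

For $u\in\Omega$ let $h(u)=\max_{b\in\cP}\ip{b}{u}$, and let
$L(u)=\{z:\ip{z}{u}=h(u)\}$ be the corresponding support line of $\cP$. For
$a\in\IC$ put
\[
I(a)=\{u\in\Omega:\ \ip{a}{u}\ge h(u)\}.
\]
Arcs run counterclockwise. We call $v$ the \emph{terminal point} of the arc
$[u,v]$, and we allow an arc to be a single point.

\begin{lemma}\label{arcs}
\begin{itemize}
\item[\rm(a)] The set $I(a)$ is empty or a closed arc of length less than
$\pi$.
\item[\rm(b)] If $a\in L(u)$, and $L(u)$ contains a point $b\in\cP$ other than
$a$, then $u$ is an endpoint of $I(a)$.
\item[\rm(c)] For a normal $A$ with eigenvalues $a_1,\dots,a_n$, we have
$\cP\subseteq\Lambda_k(A)$ if and only if each point of $\Omega$ lies in at
least $k$ of the sets $I(a_1),\dots,I(a_n)$.
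\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $I(a)$ consists of the unit vectors in the closed convex cone
$\{v:\ip{a-b}{v}\ge0 \text{ for all } b\in\cP\}$. This cone contains no line,
since $\cP$ has interior points.

(b) We have $u\in I(a)\subseteq\{v\in\Omega:\ip{a-b}{v}\ge0\}$, and the last
set is a semicircle with endpoint $u$.

(c) Both conditions say that $h\le\ell$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Suppose (I) holds. List the terminal points of the non-empty arcs among
$I(a_1),\dots,I(a_n)$. We show that this list is $k$-regular and includes
$\Pi$.

Fix $u\in\Omega$. Applying Lemma \ref{arcs}(c) to points just after and just
before $u$, we find $k$ arcs that contain $u$ and continue past it, and $k$
arcs that contain $u$ and begin before it. The former are shorter than $\pi$,
so they terminate in the open semicircle $(u,-u)$. Hence the list is
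$k$-regular.

Now let $u\in\Pi$, and let $c$ be the midpoint of the side with normal $u$. As
$c$ is a boundary point of $\Lambda_k(A)$ and $\ell$ is continuous, \eqref{LS}
gives $v\in\Omega$ with $\ip{c}{v}=\ell(v)$. Then $v$ is an outer normal of
$\cP$ at $c$, so $v=u$ and $\ell(u)=h(u)$. Thus at most $k-1$ eigenvalues lie
strictly beyond $L(u)$, and one of the $k$ arcs that contain $u$ and begin
before it is $I(a_j)$ with $a_j\in L(u)$. By Lemma \ref{arcs}(b), this arc
terminates at $u$.

The inequalities \eqref{reg} are strict, so we may separate repeated entries of
the list by small moves, leaving one copy of each in place. Adding arbitrary
points until there are $n$ gives (II).

Suppose (II) holds. Write the points of the $k$-regular set as
$u_j=e^{i\theta_j}$, with indices of points taken modulo $n$. By \eqref{reg} we
have $0<\theta_{j+k}-\theta_j<\pi$, so the lines $L(u_j)$ and $L(u_{j+k})$ meet
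in a single point $a_j$. Put $A=\diag(a_1,\dots,a_n)$. By Lemma \ref{arcs}(a),
$I(a_j)$ contains $[u_j,u_{j+k}]$. These $n$ arcs cover $\Omega$ at least $k$
times, so $\cP\subseteq\Lambda_k(A)$.

If $a_j$ lies strictly beyond $L(u_r)$, then $a_j\notin\cP$, and Lemma
\ref{arcs}(b) gives $I(a_j)=[u_j,u_{j+k}]$. The point $u_r$ is in this arc and
is neither of its endpoints. For given $r$ this leaves only $k-1$ values of
$j$, so $\ell(u_r)\le h(u_r)$. Since the $u_r$ include $\Pi$, we get
$\Lambda_k(A)\subseteq\cP$.
\end{proof}

Problem \ref{inverse} is thereby reduced to the following one.

\begin{problem}\label{extend}
Given $k\ge1$ and a finite set $\Pi\subseteq\Omega$, find the least number $q$
of points that must be added to $\Pi$ to obtain a $k$-regular set.
\end{problem}

\section{Solutions of Problems \ref{inverse} and \ref{extend}}

Let $\Pi\subseteq\Omega$ have $p\ge1$ points. Put $K=\Pi\cap(-\Pi)$, and let
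$s$ be the number of antipodal pairs in $\Pi$, so that $|K|=2s$. Every set
counts as $j$-regular when $j\le0$.

\begin{theorem}\label{count}
Let $q$ be as in Problem \ref{extend}.
\begin{itemize}
\item[\rm(a)] If $k\ge p-s$, then $q=2k+1-p$ when $s=0$, and $q=2k+2-p$ when
$s>0$.
\item[\rm(b)] If $k<p-s$, then $q$ is the least $t\ge0$ such that
$\Pi\setminus T$ is $(k-t)$-regular for some $t$-element set
$T\subseteq\Pi\setminus K$.
\item[\rm(c)] If $\Pi$ is $1$-regular, then $q\le\max\{k-1,\,2k+2-p\}$.
Equality holds if $\Pi$ consists of $1,i,-1$ and $p-3\ge1$ points in the open
lower half plane.
\end{itemize}
\end{theorem}

In the arXiv version of \cite[Theorem 4.1]{GLPS} the bound in (c) is printed
with a minimum. This is a misprint: that minimum is negative for large $p$, and
\cite[Theorem 4.4]{GLPS} has the maximum.

The normals of a polygon form a $1$-regular set, and every $1$-regular set
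arises in this way, from a polygon circumscribed about $\Omega$. So Theorems
\ref{equiv} and \ref{count} combine to give the main theorem.

\begin{theorem}\label{main}
Let $\cP$ be a convex polygon with $p\ge3$ sides and set of outer unit normals
$\Pi$. The least order of a normal matrix $A$ with $\Lambda_k(A)=\cP$ is
$n=p+q$, where $q$ is given by Theorem \ref{count}. In particular,
\[
n\le\max\{p+k-1,\ 2k+2\}.
\]
For all $k\ge1$ and $p\ge4$, equality holds for the polygons whose normals are
as in Theorem \ref{count}{\rm(c)}.
\end{theorem}

We prepare the proof of Theorem \ref{count} with two remarks and two lemmas.
First, a set of $s$ antipodal pairs is $(s-1)$-regular. Second, counting on
both sides of the diameter through a point of a non-empty $j$-regular set $X$
shows that
\begin{equation}\label{lower}
|X|\ge2j+1,\quad\text{and}\quad |X|\ge 2j+2\ \text{ if $X$ contains an
antipodal pair.}
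\end{equation}

\begin{lemma}\label{add}
Let $j\ge0$, let $X$ be non-empty and $j$-regular, and let $\gamma\in\Omega$
with $\pm\gamma\notin X$. Then $X\cup\{\gamma,\beta\}$ is $(j+1)$-regular for
infinitely many $\beta\in\Omega$.
\end{lemma}

\begin{proof}
By \eqref{lower}, after a rotation and possibly a reflection, $\gamma=1$ and
the upper open semicircle contains $j+1$ points of $X$. Take
$\beta=e^{i(\pi+\varepsilon)}\notin X$, with $\varepsilon>0$ smaller than the
arguments of these points. An open semicircle that contains $\gamma$ or $\beta$
has gained a point. Any other is $(\theta,\theta+\pi)$ with
$0\le\theta\le\varepsilon$, and contains those $j+1$ points.
\end{proof}

\begin{lemma}\label{remove}
Suppose $Y\cup\{\beta\}$ is $j$-regular and $Y$ is not. Then there is
$\gamma\in Y$ such that $-\gamma\notin Y$ and $Y\setminus\{\gamma\}$ is
$(j-1)$-regular.
\end{lemma}

\begin{proof}
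Assume $\beta=-1$. We identify points with their arguments and write $\#$ for
the number of points of $Y$ in an arc. Call $\theta$ \emph{deficient} if
$\#(\theta,\theta+\pi)<j$. Such a semicircle has exactly $j-1$ points of $Y$
and contains $\beta$, so $0<\theta<\pi$ modulo $2\pi$. An open semicircle loses
no points under a small rotation, so the deficient angles form a closed set.
Let $x$ and $y$ be the least and the greatest of them in $(0,\pi)$.

No deficient semicircle meets the arc $[y-\pi,x]$. Hence the removal of any
point of $Y$ in this arc leaves a $(j-1)$-regular set. Suppose that all these
points have their antipodes in $Y$. The point $y-\pi$ is in $Y$, because the
semicircle $(y,y+\pi)$ gains a point when $y$ is increased slightly. Therefore
\[
\#(y-\pi,x]\ \le\ \#[y-\pi,x)\ \le\ \#[y,x+\pi).
\]
Subtracting the two outer terms from $\#(y-\pi,x+\pi)$ gives
$\#(x,x+\pi)\ge\#(y-\pi,y)$. This is impossible, since $x$ is deficient and
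$y-\pi\in(-\pi,0)$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
All the upper bounds come from one inequality. If $0\le j\le k$ and $X$ is a
non-empty $j$-regular set with $K\subseteq X\subseteq\Pi$, then
\begin{equation}\label{grow}
p+q\le\max\{\,p+k-j,\ |X|+2(k-j)\,\}.
\end{equation}
To see this, apply Lemma \ref{add} $k-j$ times, starting from $X$. Take
$\gamma$ from $\Pi\setminus X$ as long as unused points remain there, and take
all other new points outside $\Pi\cup(-\Pi)$. Since $K\subseteq X$, the
condition on $\pm\gamma$ can be met at every step. We obtain a $k$-regular set
with $|X|+2(k-j)$ points. Either it contains $\Pi$, or only $k-j$ of its points
lie outside $\Pi$, in which case its union with $\Pi$ has $p+k-j$ points. This
proves \eqref{grow}.

(a) The lower bounds are \eqref{lower}. For the upper bounds use \eqref{grow},
with a single point $X$ and $j=0$ if $s=0$, and with $X=K$ and $j=s-1$ if
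$s>0$.

(b) The value $t=\min\{k,p-2s\}$ has the stated property. This is trivial if
$t=k$; otherwise $\Pi\setminus T=K$ and $k-t\le s-1$. So the least value $t_0$
exists and $t_0\le\min\{k,p-2s\}$. Take the corresponding set
$X=\Pi\setminus T$, which is non-empty because $t_0\le k<p$. With $j=k-t_0$,
\eqref{grow} gives $q\le t_0$.

For the converse, start with a $k$-regular set of $p+q$ points containing
$\Pi$. It has $p-2s+q\ge2q$ points outside $K$. We remove two of these points
in each of $q$ rounds, lowering the regularity by at most one per round. If the
current set is $j$-regular, first remove a point $\beta\notin K$, chosen
outside $\Pi$ whenever possible. If the remaining set is still $j$-regular,
remove any other point outside $K$. If it is not, remove the point $\gamma$ of
Lemma \ref{remove}, which cannot lie in $K$. After $q$ rounds all points
outside $\Pi$ are gone, and we have a $(k-q)$-regular set of $p-q$ points that
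lies between $K$ and $\Pi$. Hence $t_0\le q$.

(c) If $s>k$, then $\Pi$ is $k$-regular and $q=0$. If $2\le s\le k$, use
\eqref{grow} with $X=K$ and $j=s-1\ge1$. If $s\le1$, Lemma \ref{four} gives a
$1$-regular set $X$ with $K\subseteq X\subseteq\Pi$ and $|X|\le4$, and we use
\eqref{grow} with $j=1$. In each case $p+q\le\max\{p+k-1,2k+2\}$.

Finally, the set described in (c) has only one point in the upper open
semicircle, so $q\ge k-1$. It contains $\pm1$, so $p+q\ge2k+2$ by
\eqref{lower}.
\end{proof}

We end by carrying out the construction in a small case.

\begin{example}
Let $\cP$ be the square with vertices $\pm1\pm i$, and let $k=2$. Here
$\Pi=\{\pm1,\pm i\}$, $p=4$ and $s=2$, so the least order is $6$. Adding
$\pm e^{i\pi/4}$ makes $\Pi$ a $2$-regular set. In the coordinates $z=x+iy$,
the six support lines are, in order,
\[
x=1,\quad x+y=2,\quad y=1,\quad x=-1,\quad x+y=-2,\quad y=-1.
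\]
Intersecting each line with the next but one gives
\[
A=\diag(1+i,\ -1+3i,\ -3+i,\ -1-i,\ 1-3i,\ 3-i),\qquad \Lambda_2(A)=\cP.
\]
\end{example}

\begin{thebibliography}{9}

\bibitem{CKZ}
M.-D. Choi, D. W. Kribs, and K. \.Zyczkowski,
\emph{Higher-rank numerical ranges and compression problems},
Linear Algebra Appl., 418 (2006), pp. 828--839.

\bibitem{GLPS}
H.-L. Gau, C.-K. Li, Y.-T. Poon, and N.-S. Sze,
\emph{Higher rank numerical ranges of normal matrices},
SIAM J. Matrix Anal. Appl., 32 (2011), pp. 23--43; arXiv:0902.4869.

\bibitem{KL}
E. Knill and R. Laflamme,
\emph{Theory of quantum error-correcting codes},
Phys. Rev. A, 55 (1997), pp. 900--911.

\bibitem{LS}
C.-K. Li and N.-S. Sze,
\emph{Canonical forms, higher rank numerical ranges, totally isotropic
subspaces, and matrix equations},
Proc. Amer. Math. Soc., 136 (2008), pp. 3013--3023.

\bibitem{Liu}
X. Liu,
\emph{Fast and exact implementation of 3-dimensional Tukey depth regions},
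arXiv:1404.4272.

\bibitem{PS}
D. Paindaveine and M. \v{S}iman,
\emph{On directional multiple-output quantile regression},
J. Multivariate Anal., 102 (2011), pp. 193--212.

\bibitem{Sri}
K. Sriamorn,
\emph{On the multiple illumination numbers of convex bodies},
arXiv:2306.13517.

\end{thebibliography}

\end{document}
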